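# Shift and width of the second m=0 mode of a trapped Bose gas beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Hartree-Fock dielectric model of a trapped Bose gas near twice the radial trap frequency $\omega_r$, to leading order in $\mu/k_BT$. The thermal density fluctuation is kept to all orders, and neither a local density approximation for the response nor an energy cutoff is used. We obtain the complex frequency of the second $m=0$ mode, which first order theory misses. Its shift and Landau width are of order $(\mu/k_BT)^{5/2}\omega_r$ and are given by one explicit function, independent of the trap anisotropy. The condensate moves in phase with the thermal cloud below a certain coupling, but not at strong coupling. We also find in closed form a $|\omega-2\omega_r|^{-1/4}$ law for the condensate self-energy and a $t^{1/4}$ growth of the driven condensate oscillation.

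## I. Introduction

The temperature dependence of the collective modes measured at JILA [1] remains a standard test for theories of trapped Bose gases. The $m=2$ frequency falls as the gas is heated. The $m=0$ frequency starts near the zero temperature value $1.8\,\omega_r$ [2] and then rises abruptly towards $2\omega_r$.

Reidl, Csordás, Graham and Szépfalusy [3] calculated shifts and widths in the dielectric formalism. They worked to first order in the thermal density fluctuation, with a local density approximation and an infrared cutoff. They reproduced the $m=2$ data but not the $m=0$ shift, as did Giorgini [4]. Following Bijlsma and Stoof [5], they conjectured that their model has a second, in-phase $m=0$ mode, and left its nonperturbative calculation open.

The physical explanation has since been established numerically. Jackson and Zaremba [6] found in kinetic simulations that the thermal cloud drives the condensate near $2\omega_r$. Morgan *et al.* [7] reproduced the data with a second order theory that includes this driving. Classical field simulations followed [8]. To our knowledge, however, there is no controlled analytical result for the second mode. The variational treatment [5] excludes Landau damping, and the second order theory [7] omits the mean field that the thermal atoms exert on one another. Both effects turn out to enter at leading order.

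Here we calculate this mode in the model of Ref. [3]. Let $\mu=gn_c(0)$, let $a$ be the scattering length and $\Lambda$ the thermal wavelength, and define

$$x=\Big(\frac{\mu}{k_BT}\Big)^{1/2},\qquad \kappa=\frac{8\pi a}{\Lambda x^4}. \tag{1}$$

For $x\to0$ at fixed $\kappa$ our main result is

$$\omega_+=2\omega_r+\frac{45}{\pi^5}\,x^5F(0,\kappa)\,\omega_r , \tag{2}$$

where $F$, given in Eq. (23), is a double integral of known functions. The derivation is an asymptotic expansion with estimated errors, under the nonresonance conditions listed in Sec. II A.

We use several known ideas. The scaling symmetry of contact interactions in two dimensions is due to Ref. [9], and its Vlasov version to Ref. [10]. Reference [11] showed that Landau damping is suppressed when the two components breathe together. Damping rates were expressed through classical orbits in Ref. [12].

Section II reduces the model to two amplitudes coupled by a memory function, and Sec. III evaluates this function. Section IV gives the results. Section V compares them with earlier approximations and states their limits.

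## II. Formulation

### A. Model and limit

The trap is $U=M(\omega_r^2\rho^2+\omega_z^2z^2)/2$, with $\lambda=\omega_z/\omega_r$, and $g=4\pi\hbar^2a/M$. We apply the drive $\delta U=\eta M\omega_r^2\rho^2/2$ with $\eta\propto e^{-i\omega t}$. The equations of Ref. [3] then read

$$\delta n_T=\hbar^{-1}\tilde\chi^0(\delta U+2g\,\delta n),\qquad
(\tilde H_0^2-\hbar^2\omega^2)\frac{\delta n_c}{\Phi_0}=-2\tilde H_0\Phi_0\,(g\,\delta n_c+2g\,\delta n_T+\delta U). \tag{3}$$

Here $\delta n=\delta n_c+\delta n_T$, $\tilde\chi^0$ is the Hartree-Fock bubble, and $\tilde H_0$ is the Gross-Pitaevskii operator that annihilates $\Phi_0$. The second equation appears in Ref. [3] as an approximation, but it is exact within the model. Indeed, without the drive the ladder sum $\tilde\chi^{(r)}$ of that paper satisfies $(g/\hbar)\tilde\chi^{(r)}(\delta n+\delta n_c)=\delta n_T$ identically.

Write $V_{c,T}=2gn_{c,T}$. For $\hbar\omega_r\ll\mu$, Eqs. (3) become

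$$M\partial_t^2\delta n_c=\nabla\cdot\big[n_c\nabla(g\,\delta n_c+\delta V_T+\delta U)\big], \tag{4}$$

$$\partial_t\psi+\{\psi,H\}=\{\delta U+\delta V_c+\delta V_T,\,H\}. \tag{5}$$

Here $H=p^2/2M+U+V_c+V_T$, the thermal distribution is $f_0+f_0'\psi$, and $f_0'$ is the energy derivative of the Bose function. Equation (5) retains the actual orbits of the atoms. To leading order in $x$ the equilibrium fields are

$$V_c=2\max(\mu-U,0),\qquad V_T=\frac{4a}{\Lambda}k_BT\sum_{l\ge1}l^{-3/2}e^{-lU/k_BT}. \tag{6}$$

The condensate radius $R=(2\mu/M\omega_r^2)^{1/2}$ is $x$ times the thermal radius, and $V_T=O(x^4k_BT)$. In terms of atom numbers, $\kappa=[32\sqrt\pi/15\zeta(3)]\,xN_T/N_0$. Powers of $\ln(1/x)$ are omitted in all error estimates.

We assume the following.

**(a)** There is a $c>0$ with $|k_1+\lambda k_2|\ge c/|k|$ for all nonzero integer pairs $k$. This holds for the JILA value $\lambda=\sqrt8$, because $|k_1^2-8k_2^2|\ge1$.

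**(b)** $2\omega_r$ is not an even $m=0$ eigenfrequency of the bare condensate.

**(c)** Apart from the dilation found below, the thermal atoms have no sharp resonance at $2\omega_r$, so their remaining response is that of a smooth continuum. This is the usual golden rule hypothesis behind a finite Landau rate.

### B. The condensate

Define $\Theta_{c,T}=M\int\rho^2n_{c,T}\,d^3r$ and the dilation amplitudes $b_{c,T}=\delta\Theta_{c,T}/2\Theta_{c,T}$. Define $b_z$ in the same way from $\int z^2n_c\,d^3r$.

Multiply Eq. (4) by $\rho^2$ or $z^2$ and integrate by parts. Using $gn_c=\mu-U$ and $\int\delta n_c=0$, we obtain the scaling equations [9,13] with sources:

$$\ddot b_c+\omega_r^2(4b_c+b_z+\eta)=\frac{\mathcal F}{\Theta_c},\qquad
\ddot b_z+\omega_z^2(3b_z+2b_c)=\frac{2\lambda^2\mathcal F_z}{\Theta_c}. \tag{7}$$

The sources are

$$\mathcal F=\int\delta n_T\,\mathcal DV_c\,d^3r,\qquad
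\mathcal F_z=\int\delta n_T\,\partial_z(zV_c)\,d^3r,\qquad \mathcal D=2+\rho\,\partial_\rho .$$

We show below that $\mathcal F_z$ is negligible. Then

$$b_c=\chi_c\Big(\frac{\mathcal F}{\Theta_c}-\eta\omega_r^2\Big),\qquad
\chi_c^{-1}=4\omega_r^2-\omega^2-\frac{2\omega_r^2\omega_z^2}{3\omega_z^2-\omega^2}. \tag{8}$$

At $\omega=2\omega_r$ one has $\omega_r^2\chi_c=-(3-4/\lambda^2)/2$.

### C. The thermal cloud

Label an oscillator orbit by its radial action $J$, angular momentum $L$ and axial energy $E_z$. With $E_\perp=\omega_r(2J+|L|)$ and $A=(E_\perp^2-\omega_r^2L^2)^{1/2}$,

$$\rho^2=\frac{E_\perp-A\cos\theta}{M\omega_r^2},\qquad z^2=\frac{E_z(1-\cos\theta_z)}{M\omega_z^2}. \tag{9}$$

The harmonic $e^{i(k_1\theta+k_2\theta_z)}$ has frequency $2\omega_r(k_1+\lambda k_2)$. By (a), only $k=(1,0)$ is resonant with the drive. For any potential $V(\rho^2,z^2)$ we denote the $(0,0)$ Fourier coefficient by $\bar V$ and the $(1,0)$ coefficient by $V_1$.

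We remove the angle dependence of $H$ by the standard averaging transformation [14]. Its error is estimated as follows for energies of order $k_BT$.

- The potential $V_c$ has height $2x^2k_BT$ on an angular patch of size $x\times x$. Its coefficients are therefore $O(x^4k_BT)$ for $|k|\lesssim1/x$. Beyond this they fall as $(x|k|)^{-5/2}$.
- Condition (a) gives $\sum_{0<|k|\le n}|k_1+\lambda k_2|^{-1}=O(n\ln n)$.
- Hence the transformation changes the actions by a relative amount $O(x^2)$, and the second order averaged Hamiltonian is $O(x^6k_BT)$.
- The mean field detunes harmonic $k$ by $O(|k|x^4\omega_r)$. This can compensate a small divisor only for $|k|\gtrsim x^{-2}$, where the coefficients are already smaller by $x^{5/2}$.

The corresponding second order terms from $V_T$ are smaller still. Atoms with energies of order $\mu$ are considered in Sec. III.

With relative error $O(x^2)$ in the detunings, the radial frequency of an orbit is thus $2\omega_r+\Delta_c+\Delta_T$, where

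$$\Delta_{c,T}=2\omega_r\,\frac{\partial\bar V_{c,T}}{\partial E_\perp}\bigg|_{L,E_z}. \tag{10}$$

We need one identity, valid for every $V$:

$$(\mathcal DV)_1=-2A\,\frac{\partial\bar V}{\partial E_\perp}. \tag{11}$$

To prove it, set $M\omega_r^2=1$, let $V'=\partial V/\partial\rho^2$, and let a bar denote the angle average. An integration by parts gives $\overline{V\cos\theta}=-A\,\overline{V'\sin^2\theta}$. Therefore

$$(\mathcal DV)_1=2\,\overline{(V+\rho^2V')\cos\theta}=2\,\overline{V'(E_\perp\cos\theta-A)} .$$

Since $\partial A/\partial E_\perp=E_\perp/A$, we also have $\partial\bar V/\partial E_\perp=\overline{V'(1-E_\perp\cos\theta/A)}$. This proves Eq. (11).

Write the resonant part of $\psi$ as $2Ab\,e^{i\theta}$, where $b$ depends on the orbit. Since $A\cos\theta$ is the transverse kinetic minus potential energy, a constant $b$ is a rigid dilation, $\delta n_T=-b\,\mathcal Dn_T$.

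Let $d\Gamma=d^3r\,d^3p/(2\pi\hbar)^3$. From $A\sin\theta=\omega_r\boldsymbol\rho\cdot\mathbf p$ we get $\int d\Gamma(-f_0')A^2=2\omega_r^2\Theta_T$. We use the normalized average

$$\langle X\rangle=\frac1{2\omega_r^2\Theta_T}\int d\Gamma\,(-f_0')A^2X . \tag{12}$$

Equations (9) and (11) then give

$$b_T=\langle b\rangle,\qquad \mathcal F=4\omega_r\Theta_T\langle\Delta_cb\rangle . \tag{13}$$

The self-consistent thermal field defines an operator $Kb=-(\omega_r/A)(\delta V_T[b])_1$. It is real and symmetric, because

$$\langle b'Kb\rangle=\frac{g}{2\omega_r\Theta_T}\int\delta n_T[b']\,\delta n_T[b]\,d^3r .$$

Applying Eq. (11) to $V_T$ gives $K1=-\Delta_T$. Thus

$$\mathcal L\,1=0,\qquad \mathcal L=\Delta_T+K. \tag{14}$$

The thermal mean field detunes every orbit, but it neither shifts nor damps the rigid dilation.

The dilation part of $\delta V_c$ is $-b_c\mathcal DV_c-b_z\partial_z(zV_c)$. A fast atom crosses the condensate at nearly constant velocity, and $\int dz\,\partial_z(zV_c)=0$. So the axial term drops out at leading order, and so does $\mathcal F_z$.

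The rest of $\delta V_c$ is induced by $\delta V_T=O(x^2\mu b_T)$. By (b) it corresponds to an amplitude $O(x^2b_T)$, and we neglect it.

With $\varpi=\omega-2\omega_r$ and $\delta U_1=-\eta A/4$, the resonant part of Eq. (5) is

$$(\varpi-\mathcal L-\Delta_c)\,b=\tfrac14\eta\omega_r-\Delta_cb_c . \tag{15}$$

### D. The memory function

Put $b=b_T+\phi$ with $\langle\phi\rangle=0$, and let $Q$ project on functions of zero mean, as in the memory function method [15]. By Eq. (14), the $Q$ part of Eq. (15) gives

$$\phi=(b_T-b_c)\,G\Delta_c,\qquad G=Q\,[\varpi-Q(\mathcal L+\Delta_c)Q]^{-1}Q .$$

The mean of Eq. (15), together with Eq. (13), now yields

$$\varpi b_T-\tfrac14\eta\omega_r=\Sigma\,(b_T-b_c),\qquad
\mathcal F=4\omega_r\Theta_T\big[\Sigma\,(b_T-b_c)+\langle\Delta_c\rangle b_c\big], \tag{16}$$

$$\Sigma(\varpi)=\langle\Delta_c\rangle+\langle\Delta_cG\Delta_c\rangle . \tag{17}$$

These equations contain the thermal density fluctuation to all orders.

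## III. Analytical methods

### A. The detunings

Let $u=E_\perp/k_BT$ and $v=E_z/k_BT$. An atom meets the condensate only if its impact parameter $sR$ satisfies $s<1$, where

$$s=\frac{\omega_r|L|}{2\sqrt{\mu E_\perp}} .$$

The atom passes its pericenter at the rate $\omega_r/\pi$ and the plane $z=0$ at the rate $\omega_z/\pi$. The product of its two speeds is $2\sqrt{E_\perp E_z}/M$. The integral of $V_c$ over the vertical plane at distance $sR$ from the axis is $\pi\mu R^2(1-s^2)^2/\lambda$. Therefore

$$\bar V_c=\frac{\mu^2(1-s^2)^2}{\pi\sqrt{E_\perp E_z}},\qquad
\Delta_c=\frac{x^4\omega_r}{\pi}\,\frac{h(s)}{u^{3/2}v^{1/2}},\qquad h(s)=(1-s^2)(5s^2-1). \tag{18}$$

The anisotropy has dropped out.

For these crossing orbits we may set $L=0$ in $\bar V_T$. Let $P(y)=e^{-y/2}I_0(y/2)$, which is the average of $e^{-y\sin^2\varphi}$ over $\varphi$. Equation (6) gives

$$\Delta_T=-\frac{x^4\omega_r}{\pi}\,\kappa D(u,v),\qquad D=-\sum_{l\ge1}l^{-1/2}P'(lu)P(lv)>0 . \tag{19}$$

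The phase space element is $dE_\perp dE_z\,dL/(2\hbar^3\omega_r\omega_z)$, and $\Theta_T=2\zeta(4)(k_BT)^4/\hbar^3\omega_r^4\omega_z$. On crossing orbits $A\simeq E_\perp$. Counting both signs of $L$, the measure in Eq. (12) becomes

$$\frac{x}{2\zeta(4)}\,u^{5/2}\,w(u+v)\,du\,dv\,ds,\qquad w(y)=\frac{e^y}{(e^y-1)^2},\qquad 0<s<1 . \tag{20}$$

Crossing orbits thus have weight $O(x)$, and $\langle|\Delta_c|\rangle=O(x^5\omega_r)$. But $\int_0^1h\,ds=0$, so $\langle\Delta_c\rangle$ vanishes at this order.

Equation (18) fails for $u\lesssim x^2$ or $v\lesssim x^2$. These regions supply a fraction $O(x)$ of $\langle|\Delta_c|\rangle$. By (c), their true contribution to $\Sigma$ is of the same size, $O(x^6\omega_r)$. We may therefore extend all integrals to zero energy.

### B. Elimination of the self-consistent field

Define $\xi=\Delta_c/(\varpi-\Delta_T-\Delta_c)$ and $p=\langle\xi\rangle$. Then

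$$(\varpi-\mathcal L-\Delta_c)\,\xi=\Delta_c-K\xi,\qquad (\varpi-\mathcal L-\Delta_c)\,1=\varpi-\Delta_c .$$

These relations imply $(1+p)G\Delta_c=Q\xi+GK\xi$. Using this twice gives the exact identity

$$(1+p)^2\langle\Delta_cG\Delta_c\rangle=(1+p)\big(\langle\Delta_c\xi\rangle-p\langle\Delta_c\rangle\big)+\langle\xi K\xi\rangle-p\langle K\xi\rangle+\langle(K\xi)\,G\,(K\xi)\rangle . \tag{21}$$

Under the orbit integrals, $\xi$ is of order one on crossing orbits and zero elsewhere. Hence $p=O(x)$.

At distance $\rho$ from the axis, crossing orbits fill a fraction of order $\min(1,R/\rho)$ of the momentum directions. So $\delta V_T[\xi]=O(x^4k_BT)\min(1,R/\rho)$. Averaging over an orbit gives $K\xi=O(x^5\omega_r)$, and therefore $\langle\xi K\xi\rangle$ and $p\langle K\xi\rangle$ are $O(x^6\omega_r)$.

For $\mathrm{Im}\,\varpi\gtrsim x^4\omega_r$, the last term of Eq. (21) is also $O(x^6\omega_r)$, because $\|G\|\le1/\mathrm{Im}\,\varpi$. By (c) this estimate persists down to the real axis, since the continuum of $\mathcal L$ has width of order $x^4\omega_r$.

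Only $\langle\Delta_c\xi\rangle$ survives at order $x^5$. Inserting Eqs. (18)–(20) and $\zeta(4)=\pi^4/90$, we obtain

$$\Sigma(\varpi)=\frac{45}{\pi^5}\,x^5\omega_r\,\big[F(\nu,\kappa)+O(x)\big],\qquad \nu=\frac{\pi\varpi}{x^4\omega_r}, \tag{22}$$

where

$$F(\nu,\kappa)=\int_0^\infty\!\!\int_0^\infty du\,dv\;\frac{u\,w(u+v)}{v^{1/2}}\;\Phi\big(u^{3/2}v^{1/2}[\nu+\kappa D(u,v)]+i0\big), \tag{23}$$

$$\Phi(y)=\int_0^1\frac{h^2\,ds}{y-h}.$$

The weight in Eq. (23) has the finite integral $\sqrt\pi\,\zeta(3/2)$. This is why no infrared cutoff is needed.

### C. The remaining integrals

The function $\Phi$ is elementary. Put $r=\sqrt{4-5y}$ and $s_\pm^2=(3\pm r)/5$. Then

$$y-h=5(s^2-s_+^2)(s^2-s_-^2),\qquad \frac{h^2}{y-h}=-h-y+\frac{y^2}{y-h}.$$

For $0<y<4/5$, partial fractions give

$$\Phi(y+i0)=-y-\frac{y^2}{2r}\left[\frac{\operatorname{artanh}s_+}{s_+}-\frac{\operatorname{artanh}s_-}{s_-}\right]-\frac{i\pi y^2}{4r}\left(\frac1{s_+}+\frac1{s_-}\right). \tag{24}$$

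For $y>4/5$, $\Phi$ is real and positive, and it decays as $1/y$. It is bounded except for integrable inverse square root singularities at $y=-1$ and $y=4/5$, the extrema of $h$.

For the limiting cases we use $\int_0^\infty q^{\alpha-1}dq/(1+q)=\pi/\sin\pi\alpha$. For $0<\alpha<1$ and $\mathrm{Im}\,z>0$ this gives

$$\int_0^\infty q^{\alpha-1}\Phi(zq)\,dq=\frac{\pi}{\sin\pi\alpha}\Big[H_-(1+\alpha)\,z^{-\alpha}-H_+(1+\alpha)\,(-z)^{-\alpha}\Big]. \tag{25}$$

Here $-z=e^{-i\pi}z$, and $H_\pm(\gamma)$ is the integral of $|h|^\gamma$ over the part of $(0,1)$ where $\pm h>0$. The substitutions $s^2=t/5$ and $s^2=(3+2t)/5$ give

$$H_-=\frac{\mathrm B(\frac12,\gamma+1)}{2\sqrt5}\;{}_2F_1\big(-\gamma,\tfrac12;\gamma+\tfrac32;\tfrac15\big),$$

$$H_+=\frac{(4/5)^\gamma\,\mathrm B(\frac12,\gamma+1)}{\sqrt{15}}\;{}_2F_1\big(\tfrac14,\tfrac34;\gamma+\tfrac32;\tfrac49\big).$$

A few terms of these series give $(H_-,H_+)=(0.2666,0.2525)$ for $\gamma=5/4$ and $(0.2609,0.2427)$ for $\gamma=4/3$.

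## IV. Results

### A. The second mode

From $\Theta_c=4N_0\mu/7\omega_r^2$ we get

$$\frac{\Theta_T}{\Theta_c}=\frac{105\,\zeta(4)\,\kappa}{64\sqrt\pi\,x^3}. \tag{26}$$

Near $2\omega_r$, Eqs. (8), (16) and (22) therefore imply $b_c=O(x^2b_T)$. We may drop $b_c$ in Eq. (16), and the response becomes

$$b_T=\frac{\eta\omega_r/4}{\varpi-\Sigma(\varpi)},\qquad
b_c=-\eta\omega_r^2\chi_c\left[1-\frac{\Theta_T}{\Theta_c}\,\frac{\Sigma(\varpi)}{\varpi-\Sigma(\varpi)}\right]. \tag{27}$$

The function $\Sigma$ has size $x^5\omega_r$ but varies on the larger scale $x^4\omega_r$. Within the line it can thus be replaced by $\Sigma(0)$. Both amplitudes then have the same Lorentzian resonance at $\omega_+=2\omega_r+\Sigma(0)$, which is Eq. (2). The amplitude ratio in this mode is

$$\frac{b_c}{b_T}=-\frac{105}{64\pi^{3/2}}\Big(3-\frac4{\lambda^2}\Big)\kappa x^2F(0,\kappa). \tag{28}$$

The mechanism can be read from the solution, which on crossing orbits is

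$$b\simeq b_T\,\frac{\varpi-\Delta_T}{\varpi-\Delta_T-\Delta_c}.$$

Orbits that the condensate detunes strongly drop out of the oscillation. The breathing cloud thus acquires a shadow as wide as the condensate, and the shadow drives the condensate. Orbits with $\Delta_c+\Delta_T=0$ are resonant and absorb the mode.

The lower $m=0$ mode is damped at a rate of order $\omega_r(k_BT/\mu)(n_ca^3)^{1/2}\sim x^3\omega_r$ [12,16]. The second mode lives longer by a factor of order $x^{-2}$. It therefore dominates the late condensate signal, although its amplitude (28) is small.

**A check.** Let $\Theta=\Theta_c+\Theta_T$, let $\mathcal E$ be the total energy, and let $\mathcal E_z$ be the total axial kinetic and trap energy. The radial virial theorem, exact in the model, reads

$$\tfrac12\ddot\Theta=2(\mathcal E-\mathcal E_z)-(2+\eta)\,\omega_r^2\Theta .$$

Since $\mathcal E$ is constant to first order in $\eta$, at $\omega=2\omega_r$ this requires $\delta\mathcal E_z=-\eta\omega_r^2\Theta/2$.

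At $\varpi=0$, Eqs. (27) and (7) give $b_z=-\eta\Theta/\Theta_c$, whatever the value of $\Sigma(0)\ne0$. The condensate then carries $\delta\mathcal E_z=\omega_r^2\Theta_cb_z/2$, which is exactly the required amount.

### B. Shift, width and phase

Put $Y=u^{3/2}v^{1/2}D$, so that $F(0,\kappa)$ is a positively weighted integral of $\Phi(\kappa Y+i0)$. Equation (19) and the tabulated Bessel functions give

$$0<Y\le\zeta(\tfrac52)\,\sup_y\big[-y^{3/2}P'(y)\big]\,\sup_y\big[y^{1/2}P(y)\big]<\zeta(\tfrac52)\times0.39\times0.67<0.36 .$$

**The mode is damped for every $\kappa>0$.** Indeed $Y\to0$ as $u\to0$, so the region $0<\kappa Y<4/5$ is never empty. In that region $\mathrm{Im}\,\Phi<0$ by Eq. (24), and elsewhere $\mathrm{Im}\,\Phi=0$.

**For $\kappa\le2.2$ the shift is downward.** In this range $\kappa Y<4/5$ everywhere. Because $\operatorname{artanh}s/s$ is increasing, Eq. (24) gives $\mathrm{Re}\,\Phi<0$. If also $\lambda^2>4/3$, as at JILA, Eq. (28) gives $\mathrm{Re}(b_c/b_T)>0$. This is the in-phase mode conjectured in Ref. [3].

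**For small $\kappa$**, expanding Eq. (24) gives

$$\mathrm{Re}\,F\simeq-c_1\kappa,\qquad \mathrm{Im}\,F\simeq-\frac{\pi(1+\sqrt5)}8\,c_2\kappa^2,\qquad c_j=\iint\frac{u\,w\,Y^j}{v^{1/2}}\,du\,dv . \tag{29}$$

The shift is then $-(360c_1/\pi^4)(a/\Lambda)\,x\,\omega_r$, and the phase lag tends to zero.

**For large $\kappa$**, small energies dominate. Set $u=tE$ and $v=(1-t)E$, and use $w\simeq E^{-2}$. Replacing the sum in Eq. (19) by an integral gives $D\simeq E^{-1/2}D_0(t)$, where

$$D_0(t)=\sqrt\pi\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{d\varphi\,d\varphi'}{4\pi^2}\,\frac{\sin^2\varphi}{[t\sin^2\varphi+(1-t)\sin^2\varphi']^{1/2}} .$$

Equation (25) with $q=E^{3/2}$ and $\alpha=1/3$ then yields

$$F(0,\kappa)\simeq\frac{4\pi}{3\sqrt3}\,\kappa^{-1/3}\Big[H_-(\tfrac43)-e^{i\pi/3}H_+(\tfrac43)\Big]\int_0^1\frac{t^{1/2}\,dt}{(1-t)^{2/3}D_0^{1/3}} . \tag{30}$$

The bracket equals $0.140-0.210\,i$. The shift has changed sign, and the ratio of damping rate to shift approaches the universal value

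$$\frac{\sqrt3\,H_+}{2H_--H_+}\simeq1.51 .$$

For $\lambda^2>4/3$ the condensate now lags the cloud by $124^\circ$, so the mode is no longer in phase. The power $\kappa^{-1/3}$ cannot be obtained at any finite order in the thermal mean field.

### C. Self-energy and time dependence

For $x^4\omega_r\ll|\varpi|\ll\omega_r$, the integral (23) is dominated by energies of order $\mu|\omega_r/\varpi|^{1/2}$. These are large compared with $\mu$, so the averaging remains valid. They are small compared with $k_BT$, so $w\simeq E^{-2}$. The term $\kappa D$ is negligible beside $\nu$.

Apply Eq. (25) with $q=E^2$ and $\alpha=1/4$. The $t$ integral is a beta function, and we find

$$F\simeq\frac\pi{\sqrt2}\,\mathrm B\big(\tfrac{13}8,\tfrac38\big)\Big[H_-\nu^{-1/4}-H_+(-\nu)^{-1/4}\Big],\qquad H_\pm=H_\pm(\tfrac54).$$

By Eqs. (8) and (16), the thermal cloud adds the self-energy $\Pi=4\omega_r(\Theta_T/\Theta_c)\Sigma$ to $\chi_c^{-1}$. Hence

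$$\frac{\Pi}{\omega_r^2}\simeq C\,\frac{a}{\Lambda x}\left[H_-\Big(\frac{\varpi}{\omega_r}\Big)^{-1/4}-H_+\Big(-\frac{\varpi}{\omega_r}\Big)^{-1/4}\right],\qquad
C=\frac{105\,\pi^{1/4}}{4\sqrt2}\,\mathrm B\big(\tfrac{13}8,\tfrac38\big)\simeq52.5 . \tag{31}$$

Atoms with energies of order $\mu$ add a background of relative size $|\varpi/\omega_r|^{1/4}$.

Equation (31) is the near-resonant part of the first order formula of Ref. [3], evaluated with the actual orbits. The local density approximation has no such singularity, because it ignores the return of the atoms to the condensate.

Finally, consider a short pulse. For times $1\ll\omega_rt\ll x^{-4}$ we have $b_T\propto1/\varpi$ and $b_c=\chi_c\Pi\,b_T$. The inverse Fourier transform of $(\varpi+i0)^{-\alpha}$ is $e^{-i\pi\alpha/2}t^{\alpha-1}/\Gamma(\alpha)$. The components oscillating as $e^{-2i\omega_rt}$ therefore obey

$$\frac{b_c(t)}{b_T(t)}\simeq-\frac12\Big(3-\frac4{\lambda^2}\Big)\frac{C\,a}{\Lambda x}\;\frac{e^{-i\pi/8}H_--e^{i\pi/8}H_+}{\Gamma(5/4)}\;(\omega_rt)^{1/4}. \tag{32}$$

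The driven condensate oscillation thus grows after the pulse has ended, as atoms of ever higher energy dephase. The growth stops at $\omega_rt\sim x^{-4}$. The ratio then settles at the value (28), and both components decay at the rate $-\mathrm{Im}\,\omega_+$.

## V. Conclusions and further remarks

We have carried out, for $k_BT\gg\mu$, the nonperturbative calculation of the second $m=0$ mode proposed in Ref. [3]. Its shift, width, amplitude ratio and line shape all follow from the function (23).

The result also shows what earlier approximations retain. First order theory [3,4] expands about a moving condensate and has no access to the second mode. A rigid scaling ansatz, as in Ref. [5], sets $\phi=0$. It keeps only $\langle\Delta_c\rangle$, which is real and smaller than Eq. (22) by a factor $x$. Omitting the mean field between thermal atoms, as in Ref. [7], sets $D=0$. This retains the driving of the condensate, but since $F(0,0)=0$ it gives the mode no shift or width at leading order.

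Our analysis has the following limits.

- It is an asymptotic derivation, not a theorem with uniform error bounds. Conditions (b) and (c) are assumed rather than proved.
- Like the model of Ref. [3], it neglects collisions. Their rate is of order $(a/\Lambda)^2k_BT/\hbar\sim x^6\mu/\hbar$. They are negligible, and the semiclassical treatment is valid, in the range $1\ll\mu/\hbar\omega_r\ll1/x$.
- The JILA experiment lies outside the controlled range. Its parameters as quoted in Ref. [7], with $N_0=6000$ and $T=180$ nK, give $x\simeq0.57$ and $\kappa\simeq3$. Extrapolating Eq. (32) gives $|b_c/b_T|\approx0.3\,(\omega_rt)^{1/4}$, which indicates strong driving on the observed time scale. A quantitative description of those data still requires the numerical methods of Refs. [6,7].

A natural next step is to solve Eq. (15) without expanding in the weight of the crossing orbits. This should extend the result towards experimental values of $\mu/k_BT$.

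## References

[1] D. S. Jin, M. R. Matthews, J. R. Ensher, C. E. Wieman, and E. A. Cornell, Phys. Rev. Lett. **78**, 764 (1997).

[2] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).

[3] J. Reidl, A. Csordás, R. Graham, and P. Szépfalusy, Phys. Rev. A **61**, 043606 (2000); cond-mat/9911018.

[4] S. Giorgini, Phys. Rev. A **61**, 063615 (2000).

[5] M. J. Bijlsma and H. T. C. Stoof, Phys. Rev. A **60**, 3973 (1999); U. Al Khawaja and H. T. C. Stoof, *ibid.* **62**, 053602 (2000).

[6] B. Jackson and E. Zaremba, Phys. Rev. Lett. **88**, 180402 (2002).

[7] S. A. Morgan, M. Rusch, D. A. W. Hutchinson, and K. Burnett, Phys. Rev. Lett. **91**, 250403 (2003); S. A. Morgan, Phys. Rev. A **72**, 043609 (2005).

[8] A. Bezett and P. B. Blakie, Phys. Rev. A **79**, 023602 (2009); P. Deuar and J. Pietraszewicz, arXiv:1904.06266.

[9] Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A **54**, R1753 (1996); L. P. Pitaevskii and A. Rosch, *ibid.* **55**, R853 (1997).

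[10] D. Guéry-Odelin, Phys. Rev. A **66**, 033613 (2002).

[11] B. Jackson and E. Zaremba, Phys. Rev. Lett. **89**, 150402 (2002).

[12] P. O. Fedichev, G. V. Shlyapnikov, and J. T. M. Walraven, Phys. Rev. Lett. **80**, 2269 (1998); B. Jackson and E. Zaremba, New J. Phys. **5**, 88 (2003).

[13] Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996).

[14] V. I. Arnold, V. V. Kozlov, and A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed. (Springer, Berlin, 2006).

[15] H. Mori, Prog. Theor. Phys. **33**, 423 (1965).

[16] L. P. Pitaevskii and S. Stringari, Phys. Lett. A **235**, 398 (1997).
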